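# A short proof of the 1/N expansion for linear statistics of generalized Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landon expanded the characteristic function of linear spectral statistics of generalized Wigner matrices with error $N^{-1+\varepsilon}$ on the global scale, with corresponding bounds on mesoscopic scales. His proof uses graphical expansions of arbitrarily high order. We give a short proof that removes one row of the matrix and performs one cumulant expansion, stopped at the fourth cumulant. The only random matrix input is the single-resolvent local law. The real and complex cases are treated together, and no restriction on the Fourier variable is needed.

## 1. Introduction

### 1.1 The theorem

Let $H$ be an $N\times N$ Hermitian matrix whose entries $H_{ij}$, $i\le j$, are independent and centered. Put $S_{ij}=\mathbb E|H_{ij}|^2$ and assume, for constants $\gamma,C,C_p>0$, that
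$$
\gamma/N\le S_{ij}\le C/N,\qquad \sum_jS_{ij}=1,\qquad \mathbb E|\sqrt N H_{ij}|^p\le C_p\quad\text{for all }p.
$$
Either $H$ is real ($\beta=1$), or the real and imaginary parts of each off-diagonal entry are independent with equal variance ($\beta=2$). Put $\sigma=2-\beta$.

Let $\|g\|_*=\int_{\mathbb R}|g(x)|\,|4-x^2|^{-1/2}dx$. This is the norm $\|g\|_{1,w}$ of [L]. We consider real $C^2$ functions $f=f_N$ supported in $[-5,5]$ with
$$
\|f'\|_*\le N^{o(1)},\qquad \|f''\|_*\le N .
$$
These include all the admissible functions of [L]. With $\rho_{\rm sc}$ the semicircle density, set
$$
\mathrm{LSS}(f)=\operatorname{tr}f(H)-N\int f\rho_{\rm sc},\qquad t_k=\frac2\pi\int_0^\pi f(2\cos\vartheta)\cos k\vartheta\,d\vartheta .
$$
Write $\kappa_k$ for the $k$th cumulant. Let $c_1=\operatorname{tr}S$, let $c_k=(1+\sigma)\operatorname{tr}S^k$ for $k\ge2$, and define
$$
s_3=\sum_i\kappa_3(H_{ii}),\qquad s_4=\sum_{i\ne j}\big(\kappa_4(\operatorname{Re}H_{ij})+\kappa_4(\operatorname{Im}H_{ij})\big)+\frac1\beta\sum_i\kappa_4(H_{ii}),
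$$
$$
\mathcal E=\frac\sigma2\sum_{k\ge2}t_{2k}\operatorname{tr}S^k+\frac{s_4t_4+s_3t_3}2,\qquad
V=\frac14\sum_{k\ge1}kc_kt_k^2+\frac{s_4t_2^2+s_3t_1t_2}2,\qquad B=\frac{s_3t_1^3}8 .
$$
Throughout,
$$
L=1+|\lambda|,\qquad \Phi^2=(1+\|f''\|_*)/N .
$$

**Theorem 1.** *We have $V\ge0$. For every $\varepsilon>0$, all sufficiently large $N$, and all $\lambda\in\mathbb R$,*
$$
\Big|\mathbb E e^{\mathrm i\lambda\mathrm{LSS}(f)}-e^{\mathrm i\lambda\mathcal E-\lambda^2V/2-\mathrm i\lambda^3B/6}\Big|\le N^\varepsilon\,\frac{|\lambda|}{1+V\lambda^2}\Big(L^2\Phi^2+\frac{L^3}N\Big).\tag{1.1}
$$
*Moreover, $|\mathbb E\,\mathrm{LSS}(f)-\mathcal E|\le N^\varepsilon\Phi^2$.*

This contains all three assertions of [L, Theorem 1.6]. The right side of (1.1) is always at most $N^\varepsilon(L^3\Phi^2+L^4/N)$. If $V\ge c>0$, then $\|f''\|_*$ is bounded below by (6.3), and the right side is
$$
O\big(N^{\varepsilon-1}(L\|f''\|_*+\lambda^2)\big).
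$$
In [L], this last bound is stated for $|\lambda|\le N^{-\varepsilon}(N/\|f''\|_1)^{1/2}$. Here it holds for all $\lambda$. The displayed theorem in [L] suppresses the factor $N^\varepsilon$ in its errors, but that factor is present in its proof and in [L, (1.3)].

**Two corrected coefficients.** Our $V$ and $B$ are those of [L]. However, two terms of order $N^{-1/2}$ are misprinted there.

- The cubic term is printed as $+\mathrm i\lambda^3B/3$. It should be $-\mathrm i\lambda^3B/6$.
- The $s_3$ term of the mean is printed as $\frac{s_3}{8\pi}\int_{-2}^2 f(x)\frac{x^3-x^2-2x+4}{\sqrt{4-x^2}}dx$. It should be $s_3t_3/2$.

To see that both changes are needed, take $f(x)=x$ on $[-3,3]$. Up to a negligible event, $\mathrm{LSS}(f)=\sum_iH_{ii}$. This sum of independent variables has third cumulant $s_3=B$ and mean $0$, whereas the printed mean is $s_3/4$. The other terms of the mean agree with [L], as we check at the end of Section 6.

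### 1.2 Previous work and what is new

The use of cumulant expansions for linear statistics goes back to Khorunzhy, Khoruzhenko and Pastur [KKP]. The differential equation for the characteristic function was used by Lytova and Pastur [LP] and Shcherbina [Sh], and on mesoscopic scales by Landon and Sosoe [LS1]. We follow this scheme. For Wigner matrices, expansions with error $N^{-1+\varepsilon}$ are due to Bao and He [BH] and Landon and Sosoe [LS2].

For a nonconstant profile $S$, the main difficulty is the quantity
$$
\sum_{i,j}S_{ij}G_{ij}(z)G_{ji}(w),\qquad G(z)=(H-z)^{-1}.\tag{1.2}
$$
Li and Xu [LX] treated it by a self-consistent equation originating in [EKYY], and obtained the central limit theorem with error $N^{-c}$. Related two-resolvent estimates give mesoscopic limit theorems in the bulk for Wigner-type matrices [LLS, R] and for correlated matrices [EL].

To my knowledge, the only previous proof at the precision of Theorem 1 is that of [L]. It introduces hypergraphs of resolvent entries and six operations on them, and iterates these to a depth that depends on the mesoscopic scale.

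The new contribution is a proof without this machinery. It rests on two observations.

1. **Sum over $j$ first, then remove row $i$.** The inner sum in (1.2) becomes a single quadratic form in that row, which elementary matrix norm inequalities control. This writes (1.2) as a deterministic term, plus an average of terms each centered in one row, plus a negligible error (Lemma 4).
2. **The statistic changes by only about $\Phi$ when one row is resampled.** A term centered in one row therefore gains a factor $|\lambda|\Phi$ when integrated against $e^{\mathrm i\lambda\mathrm{LSS}(f)}$ (Lemma 3).

Section 4 below replaces the loop, line and two-resolvent estimates of [L, Sections 3, 4, 6, 7]. We use no lemma of [L] and quote no multi-resolvent local law.

## 2. Standard inputs

Let $m=m(z)=\int\rho_{\rm sc}(x)(x-z)^{-1}dx$, and write
$$
\eta=\eta_z=|\operatorname{Im}z|,\qquad \Psi=\Psi(z)=(N\eta)^{-1/2},\qquad v_i=G_{ii}-m,\qquad Y=\sum_iv_i .
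$$
The letter $d$ denotes a deterministic vector with $\|d\|_\infty\le C$.

For deterministic $a$, the notation $Z\prec a$, or $Z=O_\prec(a)$, means that $\|Z\|_{L^p}\le C_{p,\varepsilon}N^\varepsilon a$ for all $p<\infty$ and $\varepsilon>0$. Such bounds can be added, multiplied and integrated, and they pass to conditional expectations. They are uniform in indices, in $d$ and in $\lambda$. Unless stated otherwise, they hold uniformly for spectral parameters in any fixed bounded set with $\eta\ge N^{-1+c}$, for any fixed $c>0$.

From $m+1/m=-z$ and $|m|<1$ we have, for bounded nonreal $z,w$,
$$
c\le|m|\le e^{-c\eta},\qquad (z+2m)^2=z^2-4,\qquad m'=\frac{-m}{z+2m},\qquad \frac{m(z)-m(w)}{z-w}=\frac M{1-M},\tag{2.1}
$$
where $M=m(z)m(w)$. Also $0\le\operatorname{tr}S^k\le C$ for all $k\geq1$, since every entry of $S^k$ lies in $[0,C/N]$.

**Local law** ([AEK, Theorems 1.7 and 1.13]; see also [BEKYY, Theorem 2.12]). For deterministic unit vectors $\mathbf u,\mathbf u'$,
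$$
\langle\mathbf u,(G-m)\mathbf u'\rangle\prec\Psi,\qquad \frac1N\sum_id_iv_i\prec\Psi^2.\tag{2.2}
$$
The function $\kappa(z)$ in [AEK] is bounded here, because the semicircle law has no internal gaps or cusps. The high-probability bounds there imply our moment bounds because $\|G\|\le N$. These are the same inputs as in [L].

We will use the following bounds on the Hilbert–Schmidt and trace norms:
$$
\|G\|_{\rm HS}\prec N\Psi,\qquad \|G\|_{\rm tr}\prec N.\tag{2.3}
$$
The first follows from $\|G\|_{\rm HS}^2=|\operatorname{Im}\operatorname{tr}G|/\eta$. The second is trivial for $\eta\ge1$. For $\eta<1$ it follows from the first, by summing over the eigenvalues $x$ the inequality
$$
\frac1{|x-z|}\le2+2\int_\eta^1\frac{dt}{(x-\operatorname{Re}z)^2+t^2}.
$$

**Removing a row.** Let $G^{(i)}$ be the resolvent of the minor without row and column $i$, padded with zeros to size $N\times N$. Let $\mathbb E_i$ be conditional expectation given this minor, and let $h$ be the $i$th column of $H$. The Schur complement formulas are, for $j\ne i$,
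$$
\frac1{G_{ii}}=H_{ii}-z-h^*G^{(i)}h,\qquad G_{ij}=-G_{ii}(h^*G^{(i)})_j,\qquad G_{ji}=-G_{ii}(G^{(i)}h)_j,\tag{2.4}
$$
and
$$
G-G^{(i)}=\frac{G\mathbf e_i\mathbf e_i^*G}{G_{ii}},\qquad\text{so that}\qquad \|G-G^{(i)}\|_{\rm tr}=\frac{|\operatorname{Im}G_{ii}|}{\eta|G_{ii}|}\le\frac1\eta.\tag{2.5}
$$
We have $1/G_{ii}\prec1$. Indeed, $|G_{ii}|\ge|m|/2$ outside an event of probability smaller than any power of $1/N$, and (2.4) gives polynomial moment bounds on that event.

Finally, if the matrix $K$ depends only on the minor, the standard moment bound for quadratic forms [BS, Lemma B.26] gives, for $p\ge2$,
$$
\mathbb E_i\big|h^*Kh-\mathbb E_i\,h^*Kh\big|^p\le C_p\big(\|K\|_{\rm HS}/N\big)^p.\tag{2.6}
$$

## 3. From the test function to resolvents

We use the Helffer–Sjöstrand formula with a finite-difference extension of $f$, in the spirit of Beurling–Ahlfors and Dyn'kin. Fix a smooth even real function $\chi$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $z=x+\mathrm iy$ put
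$$
\varphi(z)=f(x)+\frac{\mathrm i}2\big(f(x+y)-f(x-y)\big),\qquad d\mu=\frac1\pi\,\partial_{\bar z}\big(\chi(y)\varphi(z)\big)\,dx\,dy .
$$
The Cauchy–Pompeiu formula gives $f(t)=\int(t-z)^{-1}d\mu(z)$ for real $t$. Hence $\mathrm{LSS}(f)=\int Y\,d\mu$. Let $d\nu=|z^2-4|^{-1/2}d|\mu|$, and note that $|\mu|\le C\nu$.

**Lemma 2.** *For every measurable $\phi\ge0$,*
$$
\int\phi(\eta)\,d\nu\le C\int_0^1\phi(\eta)\min\{\|f'\|_*,\ \eta\|f''\|_*\}\,d\eta .
$$

*Proof.* For $|s|\le|y|$ we have $|(x+s)^2-4|\le2|z^2-4|$. Therefore
$$
\int|g(x+s)|\,|z^2-4|^{-1/2}dx\le\sqrt2\,\|g\|_* .
$$
Direct differentiation gives
$$
4\partial_{\bar z}\varphi=(\mathrm i-1)\big(f'(x+y)-f'(x)\big)-(1+\mathrm i)\big(f'(x-y)-f'(x)\big).
$$
Taking $g=f'$ gives the first bound in the minimum. Writing the differences as integrals of $f''$ and taking $g=f''$ gives the second. The term containing $\chi'$ is supported in $|y|\ge\frac12$ and contributes $C\|f\|_*$. This suffices, since compact support gives $\|f\|_*\le C\|f'\|_*\le C^2\|f''\|_*$. ∎

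Fix a small $\delta>0$. Let $\eta_0=N^{\delta-1}$ and $\Omega=\{|\operatorname{Re}z|\le6,\ \eta_0\le\eta\le1\}$. Lemma 2 and the inequality $\min(a,b)\le a^{1-k/2}b^{k/2}$ give
$$
\int_\Omega\frac{\Psi^k}\eta\,d\nu\prec\Phi^k,\qquad k=0,1,2.\tag{3.1}
$$
For a possibly random function $g$, analytic off the real axis, put
$$
J[g]=\int_\Omega g'(w)\,d\mu(w).
$$
Cauchy's formula on circles of radius $\eta_w/2$, followed by (3.1), gives a rule that we use repeatedly:
$$
g(w)\prec a_0+a_1\Psi(w)+a_2\Psi(w)^2\quad\Longrightarrow\quad J[g]\prec a_0+a_1\Phi+a_2\Phi^2.\tag{3.2}
$$
Every error term to which we apply it is a difference of analytic functions.

Define
$$
X=\int_\Omega Y\,d\mu,\qquad \mathfrak e=e^{\mathrm i\lambda X},\qquad \psi=\psi(\lambda)=\mathbb E\,\mathfrak e .
$$
Symmetry under $z\mapsto\bar z$ shows that $X$ is real, so $|\mathfrak e|=1$. For $0<\eta<\eta_0$, (2.3) gives
$$
|Y(z)|\le N+\frac{\eta_0}\eta\|G(\operatorname{Re}z+\mathrm i\eta_0)\|_{\rm tr}\prec\frac{N\eta_0}\eta .
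$$
By Lemma 2, therefore,
$$
\mathrm{LSS}(f)-X\prec N\eta_0^2\|f''\|_*\le N^{2\delta}\Phi^2.\tag{3.3}
$$

## 4. Estimates obtained by removing one row

**Lemma 3.** *If $\mathbb E_i\xi=0$ for some $i$, and $\xi\prec a$, then $\mathbb E[\mathfrak e\,\xi]\prec|\lambda|\Phi a$.*

*Proof.* We use the identity behind the martingale proofs of the central limit theorem, such as [BY]. By (2.5), (2.2) and Cauchy's formula,
$$
\operatorname{tr}G-\operatorname{tr}G^{(i)}=\frac{G_{ii}'}{G_{ii}}=\frac{m'}m+O_\prec(\Psi/\eta).
$$
The real variable $X^{(i)}=\int_\Omega(\operatorname{tr}G^{(i)}+m'/m-Nm)\,d\mu$ depends only on the minor. By (3.1), $X-X^{(i)}\prec\Phi$. Hence
$$
|\mathbb E[\mathfrak e\,\xi]|=\big|\mathbb E\big[(e^{\mathrm i\lambda X}-e^{\mathrm i\lambda X^{(i)}})\xi\big]\big|\le|\lambda|\,\mathbb E\big|(X-X^{(i)})\xi\big|\prec|\lambda|\Phi a.\qquad∎
$$

For two spectral parameters $z,w$, define the matrices $P,\Theta,\Delta$ and the number $\hat\Psi$ by
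$$
P_{ij}=G_{ij}(z)G_{ji}(w),\qquad \Theta=M(1-MS)^{-1},\qquad \Delta=P-\Theta,\qquad \hat\Psi=\Psi(z)+\Psi(w).
$$
We keep $\eta=\eta_z$ and assume no ordering between $\eta_z$ and $\eta_w$. By (2.1),
$$
\|\Theta\|_{\infty\to\infty}\le(1-|M|)^{-1}\le C/\eta.\tag{4.1}
$$

The next lemma is the core of the proof. Part (a) is a two-resolvent law of the kind proved in [R]. Part (b) identifies the leading error in the form required by Lemma 3.

**Lemma 4.** *(a) We have $(\Delta d)_i\prec\hat\Psi/\eta$.*

*(b) There are variables $\xi_i\prec\hat\Psi/\eta$ with $\mathbb E_i\xi_i=0$ such that*
$$
\operatorname{tr}(S\Delta)=\frac MN\sum_i\xi_i+O_\prec(\hat\Psi^2/\eta).
$$

*Proof. Step 1: one quadratic form.* Let $D=\operatorname{diag}(d)$, so that $(Pd)_i=(G(z)DG(w))_{ii}$. Put
$$
K=G^{(i)}(z)DG^{(i)}(w),\qquad g_i=G_{ii}(z)G_{ii}(w).
$$
By (2.4) we have the exact identity $(Pd)_i=g_i(d_i+h^*Kh)$.

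By (2.5), $\|K-G(z)DG(w)\|_{\rm tr}\le C/(\eta\eta_w)$. Since $S_{ik}\le C/N$ and $(N\eta_w)^{-1}\le\hat\Psi^2$, it follows that
$$
\mathbb E_i\,h^*Kh=\sum_kS_{ik}K_{kk}=(SPd)_i+O(\hat\Psi^2/\eta).
$$
By (2.3) and (2.5),
$$
\|K\|_{\rm HS}\le\frac C\eta\|G^{(i)}(w)\|_{\rm HS}\prec\frac{N\hat\Psi}\eta,\qquad |(SPd)_i|\le\frac C{N\eta}\|G(w)\|_{\rm tr}\prec\frac1\eta .
$$
So (2.6) shows that $\xi_i(d):=(1-\mathbb E_i)h^*Kh\prec\hat\Psi/\eta$. We have obtained
$$
(Pd)_i=g_i\big((d+SPd)_i+\xi_i(d)\big)+O_\prec(\hat\Psi^2/\eta).\tag{4.2}
$$

*Step 2: the constant direction.* Let $\Pi$ be the matrix with all entries $1/N$, and let $r(z)=N^{-1}\sum_jd_jv_j(z)$. As in [L], we treat this direction by the resolvent identity. Together with (2.1) and $\Pi S=\Pi$, it gives
$$
(\Pi\Delta d)_i=\frac{r(z)-r(w)}{z-w}\prec\frac1{N\eta\eta_w}\le\frac{\hat\Psi^2}\eta.\tag{4.3}
$$
If $|z-w|\ge\frac12\max(\eta,\eta_w)$, the bound follows directly from (2.2). Otherwise, all points of the segment $[z,w]$ have distance comparable to $\eta$ from the real axis, and Cauchy's formula gives $r'\prec(N\eta^2)^{-1}$ there. This also covers $z=w$.

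*Step 3: inversion.* We use Doeblin's decomposition. The matrix $A=S-\gamma\Pi$ has nonnegative entries and row sums $1-\gamma$. Thus $U=(1-MA)^{-1}$ satisfies $\|U\|_{\infty\to\infty}\le1/\gamma$, and it commutes with $S$. Put
$$
R=(1-MA)\Delta=(1-MS)P-M+\gamma M\Pi\Delta .
$$
By (4.2) and (4.3),
$$
(Rd)_i=(g_i-M)(d+SPd)_i+g_i\xi_i(d)+O_\prec(\hat\Psi^2/\eta).\tag{4.4}
$$
Since $g_i-M\prec\hat\Psi$, the right side is $O_\prec(\hat\Psi/\eta)$. As $\Delta=UR$, this proves (a).

*Step 4: the trace.* By (a), we may replace $P$ by $\Theta$ in (4.4). We also have
$$
g_i-M=m(w)v_i(z)+m(z)v_i(w)+O_\prec(\hat\Psi^2).\tag{4.5}
$$
Hence
$$
(Rd)_i=\big(m(w)v_i(z)+m(z)v_i(w)\big)(d+S\Theta d)_i+M\xi_i(d)+O_\prec(\hat\Psi^2/\eta).
$$
Now $\operatorname{tr}(S\Delta)=\operatorname{tr}(RUS)=N^{-1}\sum_i(Rd^i)_i$, where $d^i=NUS\mathbf e_i$ is deterministic and $\|d^i\|_\infty\le C$. The coefficients $(d^i+S\Theta d^i)_i$ are deterministic, and they are $O(1/\eta)$ by (4.1). By (2.2), the average over $i$ of the terms containing $v_i$ is therefore $O_\prec(\hat\Psi^2/\eta)$. This proves (b) with $\xi_i=\xi_i(d^i)$. ∎

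Write
$$
\theta=\Psi(z)+\Phi,\qquad T(z,w)=\sum_{i\ne j}S_{ij}P_{ij},\qquad T_0(z,w)=\sum_iS_{ii}P_{ii}.
$$

**Lemma 5.** *(a) We have $T_0=M\operatorname{tr}S+O_\prec(\hat\Psi^2)$ and*
$$
\mathbb E[\mathfrak e\,T]=\psi\sum_{k\ge2}M^k\operatorname{tr}S^k+O_\prec\big(L(\hat\Psi+\Phi)^2/\eta\big).
$$

*(b) We have $\mathbb E\big[\mathfrak e\sum_{i,j}S_{ij}v_iv_j\big]\prec L\theta^2/\eta$.*

*(c) Let $\ell$ be $\sum_{j\ne i}d_jG_{ij}$ or $\sum_{j\ne i}d_jG_{ji}$, with $i$ fixed. Then $\ell\prec N^{1/2}\Psi$ and $\mathbb E[\mathfrak e\,\ell]\prec N^{1/2}L\theta^2$.*

*Proof.* (a) The first claim follows from (4.5) and (2.2). For the second, note that $T+T_0=\operatorname{tr}(SP)$ and $\operatorname{tr}(S\Theta)=\sum_{k\ge1}M^k\operatorname{tr}S^k$. Apply Lemma 4(b), and then Lemma 3 to each $\xi_i$.

(b) Let $u_i=\sum_jS_{ij}v_j$, so $u_i\prec\Psi^2$. Take $w=z$. By (2.5),
$$
\sum_jS_{ij}G^{(i)}_{jj}=m+u_i-\frac{(PS)_{ii}}{G_{ii}}.\tag{4.6}
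$$
Lemma 4(a) with $d=NS\mathbf e_i$ gives $(PS)_{ii}=(\Theta S)_{ii}+O_\prec(\Psi^3)$. By (4.1), $(\Theta S)_{ii}=O(\Psi^2)$. Thus $u_i=\hat u_i+O_\prec(\Psi^3)$, where
$$
\hat u_i=\sum_jS_{ij}G^{(i)}_{jj}-m+(\Theta S)_{ii}/m\prec\Psi^2
$$
depends only on the minor.

Equations (2.4) and (4.6) also give $\mathbb E_i(1/G_{ii})=1/m+O_\prec(\Psi^2)$. Since $1/G_{ii}=1/m-v_i/m^2+O_\prec(\Psi^2)$, we get $\mathbb E_iv_i\prec\Psi^2$. Consequently,
$$
v_iu_i=(v_i-\mathbb E_iv_i)\hat u_i+O_\prec(\Psi^4).
$$
Apply Lemma 3 and sum over $i$. The result is $O_\prec(N\Psi^3(|\lambda|\Phi+\Psi))$, which suffices because $N\Psi^2=1/\eta$.

(c) The first claim follows from (2.2). By (2.4), $\xi=m\ell/G_{ii}$ is linear in $h$ or $\bar h$, with coefficients depending only on the minor. So $\mathbb E_i\xi=0$. Since $\xi\prec N^{1/2}\Psi$ and $\ell-\xi\prec N^{1/2}\Psi^2$, Lemma 3 gives the second claim. ∎

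## 5. One cumulant expansion

Put $\tau=\mathrm i\lambda$ and $J_k=J[m^k]$. By (3.2), $J_k\prec1$.

**Proposition 6.** *If $|\lambda|\Phi^2\le1$, then for $z\in\Omega$,*
$$
(z+2m)\,\mathbb E[\mathfrak e\,Y]=-\psi\,Q(z)+O_\prec\big(L^2\theta^2/\eta+L^3/N\big),\tag{5.1}
$$
*where*
$$
\begin{aligned}
Q={}&\sigma\sum_{k\ge2}m^{2k}\operatorname{tr}S^k+\tau\sum_{k\ge1}c_kJ_km^k+s_4(m^4+\tau J_2m^2)\\
&-s_3\Big(m^3+\tau J_1m^2+\tfrac12(\tau J_2+\tau^2J_1^2)m\Big).
\end{aligned}
$$

*Proof.* We will use that $L\Phi^2\le3$, that $N^{-1/2}\le\theta\le C$, and that $\eta\le1$.

**Coordinates.** Write $H=\sum_\alpha x_\alpha W_\alpha$ with independent real $x_\alpha$. The diagonal coordinates have $W_\alpha=\mathbf e_i\mathbf e_i^*$. The off-diagonal coordinates have $W_\alpha=\omega\mathbf e_i\mathbf e_j^*+\bar\omega\mathbf e_j\mathbf e_i^*$ with $i<j$, where $\omega=1$ if $\beta=1$ and $\omega\in\{1,\mathrm i\}$ if $\beta=2$. In all cases $\kappa_k(x_\alpha)=O(N^{-k/2})$.

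For fixed $\alpha$, put
$$
\partial=\partial/\partial x_\alpha,\qquad p_k=\operatorname{tr}\big[(W_\alpha G)^k\big],\qquad q_k=J[p_k],\qquad F_\alpha=\mathfrak e\,p_1 .
$$
Since $\operatorname{tr}(HG)=N+z\operatorname{tr}G=zY-Nm^2$, we have
$$
z\,\mathbb E[\mathfrak e\,Y]-Nm^2\psi=\sum_\alpha\mathbb E[x_\alpha F_\alpha].\tag{5.2}
$$

**Derivatives.** The identity $\partial G=-GW_\alpha G$ gives
$$
\partial p_k=-kp_{k+1},\qquad \partial q_k=-kq_{k+1},\qquad \partial\mathfrak e=-\tau q_1\mathfrak e .
$$
Hence $\partial^nF_\alpha/\mathfrak e$ is a linear combination of the monomials
$$
\tau^rq_{k_1}\cdots q_{k_r}p_k,\qquad k_1+\dots+k_r+k=n+1,\tag{5.3}
$$
with all subscripts at least $1$. Explicitly,
$$
\begin{aligned}
\partial F_\alpha&=-\mathfrak e\,(p_2+\tau q_1p_1),\\
\tfrac12\partial^2F_\alpha&=\mathfrak e\,\big(p_3+\tau q_1p_2+\tfrac12(\tau q_2+\tau^2q_1^2)p_1\big),\\
\tfrac16\partial^3F_\alpha&=-\mathfrak e\,\big(p_4+\tau q_1p_3+\tfrac12(\tau q_2+\tau^2q_1^2)p_2+(\tfrac13\tau q_3+\tfrac12\tau^2q_1q_2+\tfrac16\tau^3q_1^3)p_1\big).
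\end{aligned}\tag{5.4}
$$

**Sizes.** For every $\alpha$ we have $p_k,q_k\prec1$. For diagonal $\alpha$, we have $p_k=m^k+O_\prec(\Psi)$ and $q_k=J_k+O_\prec(\Phi)$.

For off-diagonal $\alpha$, we have $p_1=\omega G_{ji}+\bar\omega G_{ij}\prec\Psi$. The Cayley–Hamilton theorem on the $\{i,j\}$ block gives
$$
p_{k+1}=p_1p_k+(G_{ii}G_{jj}-G_{ij}G_{ji})\,p_{k-1},\qquad p_0:=2 .
$$
Put $a_i=2mv_i\prec\Psi$ and $b_i=J[a_i]\prec\Phi$. The recursion and (3.2) give
$$
p_k\prec\Psi,\qquad q_k\prec\Phi\qquad\text{for odd }k,\tag{5.5}
$$
and
$$
\begin{aligned}
p_2&=2m^2+a_i+a_j+O_\prec(\Psi^2),&\qquad p_3&=\tfrac32p_1p_2+O_\prec(\Psi^3),\\
q_2&=2J_2+b_i+b_j+O_\prec(\Phi^2),&\qquad p_4&=\tfrac12p_2^2+O_\prec(\Psi^2).
\end{aligned}\tag{5.6}
$$

**The expansion and its remainder.** For a centered real variable $x$ and a smooth function $F$,
$$
\Big|\mathbb E[xF(x)]-\sum_{k=1}^n\frac{\kappa_{k+1}(x)}{k!}\mathbb EF^{(k)}(x)\Big|\le C_n\,\mathbb E\Big[\big(|x|^{n+2}+\mathbb E|x|^{n+2}\big)\sup_{0\le s\le1}|F^{(n+1)}(sx)|\Big].
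$$
Indeed, the left side vanishes for polynomials of degree at most $n$, by the moment–cumulant recursion. The bound then follows from Taylor's theorem at $0$ and Young's inequality. We apply this to each term of (5.2), conditionally on the other coordinates. We take $n=2$ for diagonal $\alpha$ and $n=3$ otherwise.

Let $G_s$ be the resolvent with $x_\alpha$ replaced by $sx_\alpha$. In the entrywise maximum norm, the resolvent identity gives
$$
\|G_s-G\|_{\max}\le2|x_\alpha|\,\|G\|_{\max}\|G_s\|_{\max}.
$$
Outside an event of probability smaller than any power of $1/N$, we have $2|x_\alpha|\|G\|_{\max}\le\frac12$, and hence $\|G_s\|_{\max}\le2\|G\|_{\max}$. On that event we use $\|G_s\|\le N$. It follows that $\sup_s\|G_s-G\|_{\max}\prec N^{-1/2}$. So the bounds $p_k,q_k\prec1$ and (5.5) also hold with the supremum over $s$ inside.

Each of the $N$ diagonal remainders is therefore $O_\prec(N^{-2}L^3)$, for a total of $O_\prec(L^3/N)$.

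For an off-diagonal remainder, the subscripts in (5.3) sum to $5$, so at least one is odd. The monomials with $r\le2$ are thus $O_\prec(L^2\theta)$. The others are $\tau^3q_1^3p_2$, $\tau^3q_1^2q_2p_1$ and $\tau^4q_1^4p_1$. They obey the same bound because $L\Phi^2\le3$. The total is $O_\prec(N^2N^{-5/2}L^2\theta)=O_\prec(L^2\theta^2)$.

**Second cumulants.** We have
$$
\sum_\alpha\kappa_2(x_\alpha)(W_\alpha)_{ij}(W_\alpha)_{kl}=\mathbb E[H_{ij}H_{kl}]=S_{ij}\big(\delta_{il}\delta_{jk}+\sigma\mathbf 1_{i\ne j}\delta_{ik}\delta_{jl}\big).
$$
Since $G$ is symmetric when $\sigma=1$, this gives
$$
\begin{aligned}
\sum_\alpha\kappa_2(x_\alpha)\,p_2&=Nm^2+2mY+\sum_{i,j}S_{ij}v_iv_j+\sigma T(z,z),\\
\sum_\alpha\kappa_2(x_\alpha)\,p_1(z)p_1(w)&=T_0(z,w)+(1+\sigma)T(z,w).
\end{aligned}
$$
Multiply by $\mathfrak e$, take expectations, and use Lemma 5(a),(b). In the second line, apply $\tau J$ in the variable $w$ and use (3.2). The second cumulants contribute
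$$
-Nm^2\psi-2m\,\mathbb E[\mathfrak e\,Y]-\psi\Big(\sigma\sum_{k\ge2}m^{2k}\operatorname{tr}S^k+\tau\sum_{k\ge1}c_kJ_km^k\Big)+O_\prec(L^2\theta^2/\eta).\tag{5.7}
$$

**Diagonal third cumulants.** In (5.4), replace $p_k$ by $m^k$ and $q_k$ by $J_k$. The total error is $O_\prec(N^{-1/2}L^2\theta)$. The contribution is therefore
$$
\psi s_3\Big(m^3+\tau J_1m^2+\tfrac12(\tau J_2+\tau^2J_1^2)m\Big)+O_\prec(L^2\theta^2).\tag{5.8}
$$

**Off-diagonal third cumulants.** By (5.4)–(5.6),
$$
\tfrac12\partial^2F_\alpha=\mathfrak e\Big[\big(\tfrac32p_1+\tau q_1\big)(2m^2+a_i+a_j)+\tfrac\tau2p_1(2J_2+b_i+b_j)\Big]+O_\prec(L^2\Psi\theta^2).
$$
After multiplication by $\kappa_3(x_\alpha)$, the errors sum to $O_\prec(N^{1/2}L^2\Psi\theta^2)=O_\prec(L^2\theta^2/\sqrt\eta)$.

Let $\zeta_\alpha$ stand for $p_1$ or $q_1$. Let $\sum'$ denote the sum over $\alpha=(i,j,\omega)$ with either $i$ or $j$ held fixed. Lemma 5(c) gives the following bounds for $p_1$, and (3.2) transfers them to $q_1$:
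$$
{\sum}'\kappa_3(x_\alpha)\zeta_\alpha\prec\frac\theta N,\qquad \mathbb E\Big[\mathfrak e\,{\sum}'\kappa_3(x_\alpha)\zeta_\alpha\Big]\prec\frac{L\theta^2}N .
$$
For a term containing $a_i$ or $b_i$, hold $i$ fixed and use the first bound. For a term containing $a_j$ or $b_j$, hold $j$ fixed and do the same. For a term containing the deterministic factor $2m^2$ or $2J_2$, use the second bound. Each term has at most one explicit factor $\tau$. Summing over the remaining index gives $O_\prec(L^2\theta^2)$, so these cumulants contribute only to the error.

**Fourth cumulants.** Only off-diagonal $\alpha$ occur. By (5.4)–(5.6) and $L\Phi^2\le3$,
$$
\tfrac16\partial^3F_\alpha=-\tfrac12\mathfrak e\,p_2(p_2+\tau q_2)+O_\prec(L^2\theta^2).
$$
Insert the expansions of $p_2$ and $q_2$, and sum with the weights $\kappa_4(x_\alpha)=O(N^{-2})$. By (2.2) and (3.2), averages of the $a_i$ and $b_i$ with bounded deterministic weights are $O_\prec(\theta^2)$. So the terms linear in these variables contribute $O_\prec(L\theta^2)$. The terms of higher order obey the same bound directly. Since $2\sum_{\alpha\text{ off-diagonal}}\kappa_4(x_\alpha)=s_4+O(1/N)$, the contribution is
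$$
-\psi s_4(m^4+\tau J_2m^2)+O_\prec(L^2\theta^2).\tag{5.9}
$$

Substituting (5.7)–(5.9) into (5.2) proves (5.1). ∎

## 6. Proof of Theorem 1

**The Chebyshev coefficients.** The Poisson kernel expansion gives
$$
\frac1\pi\int_0^\pi\frac{\cos k\vartheta}{2\cos\vartheta-z}\,d\vartheta=-\frac{(-m)^k}{z+2m}.
$$
Integrating against $\mu$ yields the first formula below. The second defines its truncation to $\Omega$ and uses (2.1):
$$
t_k=-2\int\frac{(-m)^k}{z+2m}\,d\mu,\qquad \hat t_k:=-2\int_\Omega\frac{(-m)^k}{z+2m}\,d\mu=\frac{2(-1)^k}kJ_k.\tag{6.1}
$$
Lemma 2 and $|m|^k\le e^{-ck\eta}$ imply, for $k\ge1$,
$$
|t_k|+|\hat t_k|\le C\min\Big\{\frac{\|f'\|_*}k,\frac{\|f''\|_*}{k^2}\Big\},\qquad \sum_{k\ge1}|t_k-\hat t_k|\le C\eta_0\|f''\|_*\le CN^\delta\Phi^2.\tag{6.2}
$$
In particular, the series defining $\mathcal E$ and $V$ converge absolutely. We claim that
$$
0\le V\le C\|f''\|_*^2,\qquad V\prec1.\tag{6.3}
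$$
The upper bounds follow from (6.2), splitting the sum at $k=N$ for the second one. For the lower bound, the terms with $k\ge3$ are nonnegative. The remaining terms of $V$ add up to
$$
\frac14\sum_i\operatorname{Var}\big(t_1H_{ii}+t_2H_{ii}^2\big)+\frac{\sigma t_2^2}4\sum_i\operatorname{Var}(H_{ii}^2)+t_2^2\sum_{i<j}\operatorname{Var}\big(|H_{ij}|^2\big)\ge0 .
$$

**The differential equation.** Suppose $|\lambda|\Phi^2\le1$. Divide (5.1) by $z+2m$ and integrate against $\mu$ over $\Omega$. The left side becomes $\mathbb E[\mathfrak eX]=-\mathrm i\psi'(\lambda)$. By (3.1), the error becomes $O_\prec(L^2\Phi^2+L^3/N)$.

By (6.1), the main term is $\psi Q$ with each power $m^k$ replaced by $(-1)^k\hat t_k/2$. This equals $\psi$ times
$$
\Big(\frac\sigma2\sum_{k\ge2}\hat t_{2k}\operatorname{tr}S^k+\frac{s_4\hat t_4+s_3\hat t_3}2\Big)+\tau\Big(\frac14\sum_{k\ge1}kc_k\hat t_k^{\,2}+\frac{s_4\hat t_2^{\,2}+s_3\hat t_1\hat t_2}2\Big)+\tau^2\,\frac{s_3\hat t_1^{\,3}}{16}.
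$$
By (6.2), removing the hats costs $O_\prec(N^\delta L^2\Phi^2)$. Therefore
$$
\psi'(\lambda)=\mathrm i\big(\mathcal E+\tau V+\tfrac12\tau^2B\big)\psi(\lambda)+O_\prec\big(N^\delta L^2\Phi^2+L^3/N\big).\tag{6.4}
$$
At $\lambda=0$, this and (3.3) give the asserted estimate for the mean, since $\delta$ is arbitrary.

**Integration.** The function $\psi_0(\lambda)=\exp(\tau\mathcal E+\tau^2V/2+\tau^3B/6)$ is the exponential in (1.1). It solves (6.4) without the error term, and $\psi_0(0)=\psi(0)=1$. We have $|\psi_0(\lambda)/\psi_0(s)|=e^{-V(\lambda^2-s^2)/2}$ and
$$
\int_0^{|\lambda|}e^{-V(\lambda^2-s^2)/2}\,ds\le\min\Big\{|\lambda|,\frac2{V|\lambda|}\Big\}\le\frac{3|\lambda|}{1+V\lambda^2}.
$$
Variation of constants now gives
$$
\psi(\lambda)-\psi_0(\lambda)\prec N^\delta\,\frac{|\lambda|}{1+V\lambda^2}\Big(L^2\Phi^2+\frac{L^3}N\Big).
$$
By (3.3), replacing $X$ by $\mathrm{LSS}(f)$ costs $O_\prec(N^{2\delta}|\lambda|\Phi^2)$. Since $V\prec1$,
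$$
|\lambda|\Phi^2\prec\frac{|\lambda|L^2\Phi^2}{1+V\lambda^2}.\tag{6.5}
$$
Choosing $\delta<\varepsilon/3$ proves (1.1) for $|\lambda|\Phi^2\le1$. If $|\lambda|\Phi^2>1$, the left side of (1.1) is at most $2\le2|\lambda|\Phi^2$, and (6.5) finishes the proof. ∎

**Remark on the form of the mean.** The $s_4$ term in [L] equals $s_4t_4/2$, because $x^4-4x^2+2=2\cos4\vartheta$ when $x=2\cos\vartheta$. The additional term for $\beta=1$ in [L] becomes, after the same substitution,
$$
-\frac{t_2}2\operatorname{tr}S+\frac{f(2)+f(-2)}4+\frac1\pi\int_0^\pi f(2\cos\vartheta)\operatorname{Re}\operatorname{tr}\big[uS(1-uS)^{-1}\big]\,d\vartheta,\qquad u=e^{2\mathrm i\vartheta}.
$$
All eigenvalues of $S$ other than the simple eigenvalue $1$ have modulus at most $1-\gamma$. Hence
$$
\operatorname{Re}\operatorname{tr}\big[uS(1-uS)^{-1}\big]=-\frac12+\sum_{k\ge1}(\operatorname{tr}S^k-1)\cos2k\vartheta .
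$$
Since $f(2)+f(-2)=t_0+2\sum_{k\ge1}t_{2k}$, the additional term equals $\frac12\sum_{k\ge2}t_{2k}\operatorname{tr}S^k$, as in our definition of $\mathcal E$.
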